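\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}

\newcommand{\PD}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avE}[1]{\langle #1\rangle_{E}}
\newcommand{\um}{u_{\mathrm{max}}}

\begin{document}

\title{An exactly solvable model of turbulent relative dispersion:
a self-similar kinetic equation for an arbitrary distribution of
separation speed}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The joint distribution of the separation and the relative velocity of two
passive particles is obtained in closed form for a model with a finite
correlation time. The self-similar telegraph model, which has a single
separation speed, is extended to a kinetic equation that takes the Eulerian
distribution of the velocity increment as its input. The equation conserves
probability and satisfies the well-mixed condition. We find its similarity
solution for every strength of persistency and prove that it attracts every
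initial condition. Richardson's constant and the tail of the separation
distribution follow explicitly from the Eulerian statistics. A maximum
separation exists if and only if the separation speed is bounded. For a
gamma-distributed increment, the solution coincides with Richardson's at all
separations, however long the correlation time is.
\end{abstract}

\maketitle

The rate at which neighboring fluid particles move apart governs the dilution
of a puff of smoke and the fluctuations of its concentration. A century after
the first study of this relative dispersion, its statistics are still
described mainly by models, and few of the models can be solved.

The standard of comparison for the probability density function (PDF)
$P(r,t)$ of the separation $r$ in $d$ dimensions is Richardson's equation
\cite{R1926,S2001},
\begin{equation}
\frac{\PD P}{\PD t}=\frac{\PD}{\PD r}
\left[K(r)r^{d-1}\frac{\PD}{\PD r}\left(\frac{P}{r^{d-1}}\right)\right],
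\label{eq:R}
\end{equation}
where $K\propto r^{2-g}$, and $g=2/3$ in the Kolmogorov scaling. Its
similarity solution describes the bulk of measured PDFs well \cite{BULK},
while deviations are seen in the tails \cite{TAILS}. However,
Eq.~(\ref{eq:R}) is derived for a $\delta$-correlated relative velocity, and
the actual correlation time is comparable to the time a pair takes to
separate. One would therefore like to know what replaces Richardson's PDF at a
finite correlation time, and how the answer depends on the velocity
statistics.

Sokolov {\it et al.}\ represented the correlation by persistent expansions and
compressions with random turns \cite{SOK}. From this picture Ogasawara and Toh
derived a self-similar telegraph equation, whose similarity solution ends at a
maximum separation \cite{OT}. They neglected the distribution of separation
speed. The profile, the approach to it, and Richardson's constant were later
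studied numerically by Kanatani {\it et al.}, who also noted that the equation
need not conserve probability \cite{KOT}. Lagrangian stochastic models accept a
prescribed Eulerian PDF through Thomson's well-mixed condition
\cite{T1987,Q1D}, but their separation PDFs are found by simulation.
Piecewise-ballistic models \cite{TKB,B2015} offer another description; in
Ref.~\cite{TKB} the limiting PDF is again computed numerically, and a proof of
convergence is left open. To our knowledge, no model with a finite correlation
time and an arbitrary Eulerian PDF has been solved in closed form.

In this letter we construct such a model, Eq.~(\ref{eq:kin}), obtain its
similarity solution, Eq.~(\ref{eq:f}), and prove that this solution is the
long-time limit for every initial condition. The two-speed process underlying
Ref.~\cite{OT} is a special case.

We keep the scaling of the telegraph model but let the speed fluctuate:
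$dr/dt=Ar^{1-g}u$. Here $A$ is a dimensional constant, $0<g<1$, and the
Eulerian distribution of the dimensionless velocity $u$ is independent of $r$.
The variable $x=r^{g}/(gA)$ has the dimension of time and obeys $dx/dt=u$. A
uniform distribution of pairs, $r^{d-1}dr$, is proportional to $x^{N-1}dx$ with
$N=d/g$. Below, $N$ may be any number greater than $1$, which also allows for
the effective dimension produced by a drift term as in Ref.~\cite{OT}. Denoting
Eulerian averages by $\avE{\cdot}$ and writing $u_+=\max(u,0)$, we assume only
\begin{equation}
u\not\equiv0,\qquad \avE{u}=0,\qquad \avE{u_+^N}<\infty .
\label{eq:ass}
\end{equation}
In particular, any skewness and flatness are admitted.

To treat discrete and continuous distributions together, we label the velocity
by its rank $\omega\in(0,1)$. That is, $u(\omega)$ is the nondecreasing quantile
function and $\avE{\cdot}=\int_0^1\cdot\,d\omega$. Its supremum is
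$\um\le\infty$. We introduce a parameter $m>0$, the inverse of the persistency,
and two functions,
\begin{eqnarray}
J(\omega)&=&\int_\omega^1u(\omega')\,d\omega',
\label{eq:J}\\
z(\omega)&=&\frac{1}{mJ(\omega)^{1/m}}\int_\omega^1J(\omega')^{1/m-1}d\omega' .
\label{eq:z}
\end{eqnarray}
The flux $J$ is concave, positive, and vanishes at both ends. Differentiation
of Eq.~(\ref{eq:z}) gives
\begin{equation}
mJ\,\frac{dz}{d\omega}=uz-1 .
\label{eq:ode}
\end{equation}
Where $u>0$ we have $J^{1/m-1}d\omega/m=-d(J^{1/m})/u$. Hence $z(\omega)$ is there
the average of $1/u(\omega')$ over $\omega'>\omega$, with the weight that assigns
probability $[J(\omega')/J(\omega)]^{1/m}$ to the ranks above $\omega'$. It follows
that $z$ is finite and that $uz\le1$ everywhere. Thus $z$ is nonincreasing, with
the limits $\infty$ at $\omega=0$ and $1/\um$ at $\omega=1$.

We write $V=1/z$, so that $V\ge u_+$. Where $u>0$ there is also the upper bound
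\begin{equation}
V\le\max(1,m)\,\frac{J}{1-\omega}.
\label{eq:Vbound}
\end{equation}
To see this, insert $J(\omega')\le J(\omega)$ into Eq.~(\ref{eq:z}) if $m\ge1$,
and $J(\omega')\ge J(\omega)(1-\omega')/(1-\omega)$ if $m\le1$. Since $J/(1-\omega)$
is the mean of $u$ over $(\omega,1)$, Hardy's inequality shows that, for $k>1$,
$\avE{V^k}$ is finite if and only if $\avE{u_+^k}$ is. For $m=1$, $V$ is exactly
this mean. It is then the barycenter function of Az\'ema and Yor, which Madan
and Yor used to construct self-similar martingales \cite{AY}.

Now we specify the motion of a pair. Let $\alpha\ge0$ be a second parameter,
restricted by $1+\alpha u\ge0$. The value $\alpha=0$ is always allowed, and
$\alpha>0$ is needed only to include the telegraph model. We set
\begin{equation}
b=N+m-1,\qquad Z=z+\alpha,\qquad \Sigma=JZ^m .
\end{equation}
By Eq.~(\ref{eq:ode}), $-d\Sigma/d\omega=(1+\alpha u)Z^{m-1}\ge0$, and $\Sigma$
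vanishes at $\omega=1$. The motion consists of two elements.

(I) Persistent motion, during which the relative velocity relaxes:
\begin{equation}
\frac{dx}{dt}=u(\omega),\qquad \frac{d\omega}{dt}=-\frac{mJ(\omega)}{x}.
\label{eq:relax}
\end{equation}
This motion conserves $x^m/J$ and, by Eq.~(\ref{eq:ode}), $t-xz$. It also
preserves the volume $x^{-m}dx\,d\omega$.

(II) Kicks, which occur at the rate $\nu/x$, where
\begin{equation}
\nu=b\,(1-uz)/Z .
\label{eq:nu}
\end{equation}
A kick leaves $x$ unchanged and raises the rank. Starting from $\omega$, the new
rank exceeds $\omega'>\omega$ with probability $\Sigma(\omega')/\Sigma(\omega)$.

Along (I) we have $d\ln Z^b/dt=\nu/x$. A pair therefore relaxes from $\omega_1$
to $\omega_2$ without a kick with probability $[Z(\omega_1)/Z(\omega_2)]^b$. This
vanishes as $\omega_2\to0$, so that a kick always intervenes before $x$ reaches
zero. All rates are inversely proportional to the turnover time
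$T_c=r^g/A=gx$, as self-similarity requires.

Since $\nu\,d\omega/\Sigma=b\,d(Z^{-m})$, the joint PDF $p(x,\omega,t)$ obeys
\begin{eqnarray}
\frac{\PD p}{\PD t}+u\frac{\PD p}{\PD x}
&=&\frac1x\left[m\frac{\PD(Jp)}{\PD\omega}-\nu p+\mathcal{K}p\right],
\label{eq:kin}\\
\mathcal{K}p&=&b(1+\alpha u)Z^{m-1}\int_0^\omega p\,d(Z^{-m}).\quad
\label{eq:gain}
\end{eqnarray}
If $p$ is independent of $\omega$, the bracket equals
\[
\left[-mu-\frac{b(1-uz)}{Z}+\frac{b(1+\alpha u)}{Z}\right]p=(N-1)up .
\]
Hence $p=x^{N-1}$ is stationary: uniformly distributed pairs with the Eulerian
velocity distribution remain so. This is the well-mixed condition \cite{T1987},
and it is what fixes the value of $b$.

Next, we show that Eq.~(\ref{eq:kin}) has the similarity solution
\begin{equation}
p_s=C\,x^{N-1}\,(t-xz)_+^{m-1}\,\tilde t^{\,-b},\qquad \tilde t=t+\alpha x,
\label{eq:ps}
\end{equation}
where $(a)_+^{m-1}$ means $0$ for $a\le0$. With the derivative along (I),
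$D=\PD_t+u\PD_x-(mJ/x)\PD_\omega$, Eq.~(\ref{eq:kin}) takes the form
\begin{equation}
x^{-m}Z^{-b}\,D\!\left(x^mZ^bp\right)=\mathcal{K}p/x .
\label{eq:char}
\end{equation}
We evaluate the two sides in turn. Noting that $t-xz=\tilde t-xZ$ and
integrating in the variable $1/Z$, we find
\[
\int_0^\omega(\tilde t-xZ)_+^{m-1}\,d(Z^{-m})
=\frac{(\tilde t/Z-x)_+^m}{\tilde t}.
\]
The r.h.s.\ of Eq.~(\ref{eq:char}) is therefore
\begin{equation}
Q=Cb\,\frac{1+\alpha u}{Z}\,\frac{x^{N-2}(t-xz)_+^m}{\tilde t^{\,b+1}} .
\label{eq:Q}
\end{equation}
For the l.h.s., put $\rho=xZ/\tilde t$, so that $t-xz=\tilde t(1-\rho)$ and
\[
x^mZ^bp_s=C(t-xz)_+^{m-1}\rho^b .
\]
We have $D(t-xz)=0$ and $D(xZ)=D\tilde t=1+\alpha u$, whence
$D\rho=(1+\alpha u)(1-\rho)/\tilde t$. The l.h.s.\ thus equals
\[
Cb\,x^{-m}Z^{-b}(t-xz)_+^{m-1}\rho^{b-1}(1+\alpha u)(1-\rho)/\tilde t=Q .
\]
Moreover, nothing enters through the boundary. Traced backward, a
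characteristic with $t_0=t-xz>0$ reaches $x=0$ at time $t_0$, and $\rho\to0$
there. On the other characteristics both $p_s$ and $Q$ vanish. Hence $p_s$ is
precisely the density of the pairs that were injected by the source $Q$ and
have not been kicked since.

In the similarity variable $y=x/t=r^g/(gAt)$, the solution is
$p_s=f(y,\omega)/t$ with
\begin{equation}
f(y,\omega)=C\,\frac{y^{N-1}\,[1-y/V(\omega)]_+^{m-1}}{(1+\alpha y)^{N+m-1}} .
\label{eq:f}
\end{equation}
The separation PDF is $P(r,t)=(gy/r)F(y)$, where $F=\int_0^1f\,d\omega$. To
determine $C$, we integrate
\[
\PD_\omega\left[J(1-yz)_+^m\right]=(y-u)(1-yz)_+^{m-1}
\]
over $\omega$ and obtain
\begin{equation}
\int_0^1uf\,d\omega=yF(y).
\label{eq:flux}
\end{equation}
We may therefore multiply $f$ by $(1+\alpha u)/(1+\alpha y)$ without changing its
integral. Changing the variable from $y$ to $\rho$ then gives
\begin{equation}
C^{-1}=B(N,m)\,\avE{(1+\alpha u)Z^{-N}},
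\label{eq:C}
\end{equation}
where $B$ is the beta function. The average is finite by Eq.~(\ref{eq:ass}) and
the remark following Eq.~(\ref{eq:Vbound}). The same change of variable yields
\begin{equation}
t\int Q\,dx=Cb\,B(N-1,m+1)\,(1+\alpha u)Z^{-N}.
\label{eq:Qmarg}
\end{equation}
Integrating over $\omega$, we see that a pair receives on average $bm/(N-1)$
kicks per unit of $\ln t$. The time between kicks thus remains of the order of
$t$.

We now prove the following. For every initial state $(x_0,\omega_0)$, with
$x_0>0$, the motion is defined for all times, and $(x/t,\omega)$ converges in
distribution to Eq.~(\ref{eq:f}). The same then holds for every initial
distribution, by averaging. In addition, for each initial state the moment
$\av{(x/t)^k}$ converges to that of $F$ whenever $k\ge1$ and
$\avE{u_+^{N+k}}<\infty$. The proof has five steps.

(i) The motion of $(y,\omega)$ is autonomous in $\theta=\ln t$. We have shown that
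pairs injected with density $Q$ occupy the density $p_s$ until their next kick,
and that this kick returns the density $Q$. Hence $t^2Q$, a function of
$(y,\omega)$ with finite integral, is invariant for the Markov chain of states
just after kicks, and $f$ is the associated occupation density. Take the
two-sided stationary version of this chain. The $\theta$-intervals between kicks
form a stationary sequence of positive numbers with finite mean, so they add up
to infinity in both directions. The standard passage from the embedded chain to
continuous time \cite{C1990,TH} gives a trajectory $(X(t),\Omega(t))$, $t>0$,
which obeys (I) and (II). For this trajectory $(X/t,\Omega)$ is stationary in
$\theta$, with density $f$.

(ii) The ranks just after kicks form a Markov chain by themselves. By
Eq.~(\ref{eq:Qmarg}), it has an invariant probability proportional to
$(1+\alpha u)Z^{-N}d\omega$. Relaxation reaches arbitrarily small ranks with
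positive probability. The transition law from every rank is therefore
equivalent to $-d\Sigma$, and hence to the invariant probability. Such a chain
is Harris recurrent: from every starting point it visits every set of positive
invariant measure infinitely often \cite{TI}. Given any rank $\omega_*$, choose a
compact interval of positive invariant measure above it. Each visit to this
interval is followed by relaxation through $\omega_*$ with a probability bounded
away from zero. Thus every trajectory relaxes through $\omega_*$ infinitely
often.

(iii) Let $T>1$ be the first time after $t=1$ at which $\Omega$ relaxes through
$\omega_0$, and let $\Lambda=X(T)/x_0$. By the strong Markov property and scale
invariance,
\begin{equation}
\hat X(t)=X(T+\Lambda t)/\Lambda,\qquad \hat\Omega(t)=\Omega(T+\Lambda t)
\label{eq:copy}
\end{equation}
is a trajectory starting from $(x_0,\omega_0)$, and it is independent of
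$(T,\Lambda)$. In particular, the kicks of such a trajectory do not accumulate,
its particles never meet, and probability is conserved.

(iv) Fix $\omega_*$ with $u(\omega_*)>0$. The successive relaxations through
$\omega_*$ cut a trajectory into cycles, which after rescaling are independent
and identically distributed. The values of $\ln x$ at these instants perform a
random walk. A cycle with a single kick, from $\omega^-<\omega_*$ to
$\omega^+>\omega_*$, has positive probability, and its step is
$m^{-1}\ln[J(\omega^-)/J(\omega^+)]$. Given $\omega^-$, the rank $\omega^+$ has a
density, and $dJ/d\omega<0$ above $\omega_*$. The step distribution therefore has
an absolutely continuous component.

Two random walks with a common step distribution of this kind, and with
arbitrary starting points, can be coupled so that they coincide after finitely
many steps (Chap.~3 of Ref.~\cite{TH}). We couple in this way the walks of the
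trajectory of step (i) and of a trajectory $(\hat X,\hat\Omega)$ starting from
$(x_0,\omega_0)$. Each step is filled in with a cycle drawn from its conditional
law, and the same cycles are used once the walks coincide. Then, for all large
$t$,
\[
\hat X(t)=X(t+\Delta),\qquad \hat\Omega(t)=\Omega(t+\Delta),
\]
with a finite random delay $\Delta$. The corresponding shift of $\theta$ is
$\ln(1+\Delta/t)$, which tends to zero. The process $(X/t,\Omega)$ is stationary
in $\theta$ and almost surely continuous at any given $\theta$. Its oscillation
over a window of width $\epsilon$ thus tends to zero in probability with
$\epsilon$, uniformly in the position of the window. This proves convergence in
distribution.

(v) Let $M(t)=t^{-1}\sup_{s\le t}X(s)$, whose law does not depend on $t$. Since
$u\le V$ and $X(s)\to0$ in probability as $s\to0$, we have
$M(t)\le t^{-1}\int_0^tV(\Omega(s))\,ds$. Equation (\ref{eq:f}) gives
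$\int f\,dy\le CB(N,m)V^N$, and so, by Jensen's inequality,
\[
\av{M^k}\le CB(N,m)\avE{V^{N+k}}<\infty .
\]
Return to the realization (\ref{eq:copy}), and choose $L$ so large that the
event $\{T\le L,\ 1/L\le\Lambda\le L\}$ has positive probability. On this event
$\hat X(t)/t\le2L^2M(2Lt)$ for $t\ge1$. Because the event is independent of
$\hat X$, the variables $(\hat X(t)/t)^k$, $t\ge1$, are uniformly integrable, and
the moments converge. This completes the proof.

The solution is simplest for $\alpha=0$. Then Eq.~(\ref{eq:f}) says that $y$ is
the product of two independent factors: a beta variable with parameters $(N,m)$,
and $V$, distributed according to the Eulerian law weighted by $V^N$. A
factorization of this type is known from the intertwining of self-similar
saw-tooth and Bessel processes \cite{CPY}. All moments are explicit:
\begin{equation}
\av{y^k}=\frac{B(N+k,m)}{B(N,m)}\,\frac{\avE{V^{N+k}}}{\avE{V^N}} .
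\label{eq:mom}
\end{equation}
In the Kolmogorov scaling we take $A=\varepsilon^{1/3}$, where $\varepsilon$ is
the energy dissipation rate, and $N=3d/2$. Then $\av{r^2}=G\varepsilon t^3$, and
Richardson's constant is
\begin{equation}
G=\frac{8}{27}\,\frac{\avE{V^{N+3}}}{\avE{V^N}}\prod_{j=0}^2\frac{N+j}{N+m+j}.
\label{eq:G}
\end{equation}
It is fixed by the Eulerian PDF and the single parameter $m$. For $\alpha=0$,
$G$ is finite if and only if $\avE{u_+^{N+3}}$ is; in three dimensions this is
the moment of order $15/2$.

Let us examine the asymptotic behaviors of $F$ for general $\alpha$. In the
small separation regime,
\begin{equation}
F(y)\simeq Cy^{N-1}\qquad(y\to0),
\label{eq:small}
\end{equation}
that is, $P\propto r^{d-1}$. Here and below $\simeq$ means that the ratio tends
to one. Indeed, the ranks with $yz<1/2$ contribute $1+o(1)$ to
$\int(1-yz)_+^{m-1}d\omega$, by bounded convergence. The remaining ranks are
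close to $0$. There Eq.~(\ref{eq:ode}) gives $d\omega\le m(J/|u|)\,|dz|/z$ with
$J/|u|\to0$, so their contribution vanishes.

In the large separation regime, $F(y)>0$ precisely for $y<\um$. A maximum
separation, $r_{\mathrm{max}}=(gA\um t)^{1/g}$, therefore exists if and only if
the separation speed is bounded. To obtain the form of the tail, suppose that
$u$ has a density $P_E$ near $\um$. Equation (\ref{eq:ode}) then reads
\begin{equation}
\frac{dV}{du}=\frac{V(V-u)P_E(u)}{mJ}.
\label{eq:dV}
\end{equation}

First let $\um<\infty$ and $P_E\simeq c\,\xi^{\gamma-1}$, where $\xi=\um-u$ and
$\gamma>0$. Then $J\simeq c\,\um\xi^\gamma/\gamma$, and the average described
after Eq.~(\ref{eq:ode}) gives $\um-V\simeq\gamma\xi/(\gamma+m)$. By
Eq.~(\ref{eq:dV}), $dV/du\to\gamma/(\gamma+m)$. The Eulerian density of $V$ is
thus asymptotically proportional to $(\um-V)^{\gamma-1}$, and integration of
Eq.~(\ref{eq:f}) yields
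\begin{equation}
F(y)\simeq\mathrm{const}\times(\um-y)^{m+\gamma-1}.
\label{eq:edge}
\end{equation}

Next let $\um=\infty$. We put $\Pi(u)=\int_u^\infty P_E\,du'$ and
$\ell=\Pi/P_E$, and assume that $\ell$ is continuously differentiable for large
$u$, with $\ell'\to0$. This covers Gaussian, exponential, stretched-exponential,
and lognormal tails. We have $\ell/u\to0$, $(\ln\Pi)'=-1/\ell$, and
$(\ln P_E)'=-(1+\ell')/\ell$. Hence the values of $\Pi$ and $P_E$ at $u+s\ell(u)$,
divided by their values at $u$, tend to $e^{-s}$ locally uniformly in $s$. For
any small $\epsilon>0$, large $u$, and $s>0$, we also have
$\ell(u+s\ell)\le(1+\epsilon s)\ell(u)$. Both ratios are then bounded by
$(1+\epsilon s)^{-1/(2\epsilon)}$, which justifies the limits under the integrals
that follow.

Since $J=u\Pi+\int_u^\infty\Pi\,du'\simeq u\Pi$, the weight described after
Eq.~(\ref{eq:ode}) makes $(u'-u)/\ell$ asymptotically exponential with mean $m$.
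Therefore $1-uz\simeq m\ell/u$, or $V-u\simeq m\ell$, and Eq.~(\ref{eq:dV}) gives
$dV/du\to1$. The Eulerian density of $V$ is consequently $\simeq e^mP_E(V)$.
Integrating Eq.~(\ref{eq:f}) with $V=y+s\ell(y)$, we obtain
\begin{equation}
F(y)\simeq Ce^m\Gamma(m)\,
\frac{y^{N-m}\ell(y)^m}{(1+\alpha y)^{b}}\,P_E(y)\qquad(y\to\infty).
\label{eq:tail}
\end{equation}
Thus the tail of the separation PDF reproduces that of the Eulerian velocity
increment. The persistency enters only through the prefactor.

\begin{table}
\caption{\label{tab:ex} Separation profiles $F(y)$, up to normalization, for
three Eulerian distributions. The parameter $m>0$ is arbitrary.}
\begin{ruledtabular}
\begin{tabular}{ccc}
Distribution of $u$ & $\alpha$ & $F(y)$\\
\hline
$\pm1$ & $1$ & $y^{N-1}(1-y)^{m-1}(1+y)^{-N-m}$\\
Gaussian\footnote{Variance $\sigma^2$; the entry is the form for $y\to\infty$.}
 & $0$ & $y^{N-2m}\exp(-y^2/2\sigma^2)$\\
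Centered gamma\footnote{Shape $m$ and rate $\kappa$; the entry is exact for all
$y$.} & $0$ & $y^{N-1}\exp(-\kappa y)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{tab:ex} lists three examples. In the first, $u=\pm1$ and $\alpha=1$. A
compressing pair is kicked at the rate $b/x$, and lands uniformly in
$1/2<\omega<1$. There $z=1$, $\nu=0$, and $1-\omega$ grows as $x^m$, so that the
expansion ends at the rate $m/x$. This is the process described by the master
equations of Ref.~\cite{OT}, with turning rates $\lambda^\pm/T_c$, where
$\lambda^+=gm$ and $\lambda^-=gb$. Equation (\ref{eq:f}) gives the density of
expanding pairs, and Eq.~(\ref{eq:flux}) that of compressing ones. Their sum is
\begin{equation}
F(y)=\frac{2^N}{B(N,m)}\,\frac{y^{N-1}(1-y)^{m-1}}{(1+y)^{N+m}},\quad 0<y<1 .
\label{eq:two}
\end{equation}
This two-speed case is known in another guise, as the law of an exponential
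functional of telegraph noise (see Ref.~\cite{M2026} and references therein).

The telegraph equation of Ref.~\cite{OT} was derived from the master equations
with $T_c$ held fixed during a differentiation. For a density $q$ in the
variable $x$, it reads
\[
q_{tt}+(m+b)q_t/x=q_{xx}+(m-b)q_x/x .
\]
The exact equations for the density $n$ and the flux $j$ of the two-speed
process are $n_t+j_x=0$ and $j_t+n_x=-[(m+b)j+(m-b)n]/x$. Eliminating $n$ shows
that it is $j$ which satisfies the telegraph equation. This explains why that
equation need not conserve probability. It also shows that its similarity
solution, computed numerically in Refs.~\cite{OT,KOT}, is proportional to
$yF(y)$ with $F$ from Eq.~(\ref{eq:two}).

In the second example, $u$ is Gaussian and $J=\sigma^2P_E$. Equation
(\ref{eq:z}) gives
\[
\frac1V=\frac1\sigma\sqrt{\frac{\pi}{2m}}\,
\exp\left(\frac{u^2}{2m\sigma^2}\right)
\mathrm{erfc}\left(\frac{u}{\sigma\sqrt{2m}}\right),
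\]
and $\ell\simeq\sigma^2/u$. In the Kolmogorov scaling the tail (\ref{eq:tail})
falls off as $\exp(-\mathrm{const}\times r^{4/3}/t^2)$. It lies between the
cut-off of the telegraph model and Richardson's
$\exp(-\mathrm{const}\times r^{2/3}/t)$.

In the third example, $u=v-m/\kappa$, where $v>0$ has the Eulerian density
$\kappa^mv^{m-1}e^{-\kappa v}/\Gamma(m)$. Then
$J=\kappa^{m-1}v^me^{-\kappa v}/\Gamma(m)$. The function $1/v$ solves
Eq.~(\ref{eq:ode}), and $J^{1/m}/v\to0$ as $\omega\to1$, so that $V=v$. The
velocity is a shot noise: $v$ decays at the rate $m/(\kappa x)$ and receives, at
the rate $bm/(\kappa x)$, exponentially distributed kicks of mean $1/\kappa$.
Equation (\ref{eq:f}) becomes, as a joint PDF of $y$ and $u$,
\begin{equation}
\frac{\kappa^N}{\Gamma(N)}\,y^{N-1}e^{-\kappa y}\;P_E(u-y).
\label{eq:exactR}
\end{equation}
The separation PDF is therefore exactly the similarity solution of
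Eq.~(\ref{eq:R}) with $K=Ar^{2-g}/(g\kappa)$, for every $m$. Yet the correlation
time is $\kappa x/m$. The Eulerian r.m.s.\ velocity is $\sqrt m/\kappa$, so the
ratio of the correlation length to the scale is $m^{-1/2}$, which can be
arbitrarily large. It was known that any sequence of PDFs can be reproduced by
a diffusion equation with a time-dependent diffusivity \cite{EB}. Here,
conversely, Richardson's own PDF is produced by an autonomous motion that is
not diffusive at any scale.

For given $m$ and $\alpha=0$, no other Eulerian distribution has this property,
because $F$ determines the input. Indeed, the Mellin transform of the beta
factor has no zeros on the imaginary axis, so $F$ fixes the weighted law of $V$,
and hence the monotone function $V(\omega)$. From it we recover
$\Sigma=\int_\omega^1V^{1-m}d\omega'$, $J=\Sigma V^m$, and $u=-dJ/d\omega$.

To summarize, we have extended the self-similar telegraph model to a well-mixed
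kinetic equation with an arbitrary distribution of separation speed. Its
similarity solution is given by Eq.~(\ref{eq:f}) and attracts every initial
condition. Richardson's constant, the edge of the PDF for bounded speeds, and
the tail for unbounded speeds are given by Eqs.~(\ref{eq:G}), (\ref{eq:edge}),
and (\ref{eq:tail}).

The departure from Richardson's tail found in Ref.~\cite{OT} is thus a
consequence of the bound on the speed, and is not forced by a finite
correlation time. By Eq.~(\ref{eq:exactR}), even perfect agreement with
Richardson's PDF does not show that the relative velocity is $\delta$-correlated.

Several limitations remain. The rules (I) and (II) were chosen so that the model
can be solved. They are not derived from the Navier--Stokes equations, and the
well-mixed condition does not single them out. Only the longitudinal velocity is
followed, and its distribution is taken to be independent of scale, so anomalous
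scaling is not included. The gamma example is positively skewed and is not
proposed as a fit to three-dimensional turbulence, for which the measured $P_E$
should be inserted into Eq.~(\ref{eq:z}). We have made no comparison with data.
Equations (\ref{eq:f}) and (\ref{eq:G}) permit a direct one: with $\alpha=0$ and
$P_E$ measured, a single parameter has to account for Richardson's constant and
for the whole joint PDF of separation and velocity.

\end{document}
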